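\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\bf The black-body spectrum of Lorentz-violating electrodynamics to all orders in the CPT-odd and CPT-even coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study black-body radiation in the minimal photon sector of the Standard-Model Extension, with all nineteen CPT-even coefficients and a spatial CPT-odd vector present together. We require positive energy and assume no coefficient to be small. Above the mass gap, the spectrum is Planck's law times a convergent even series in the CPT-odd vector, for which we give every coefficient. At low temperature this expansion fails, and the energy density is an explicit multiple of $T^{7/2}$. The CPT-even coefficients multiply the Stefan--Boltzmann constant by a factor $S$. We prove that $S$ is at least an algebraic function $S_*$ of the coefficients, with equality exactly when they produce no birefringence, and we bound $S-S_*$ on both sides in terms of the squared velocity splitting. The whole spectrum is found in closed form when the CPT-even background is an effective metric, which includes the Carroll--Field--Jackiw model.
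\end{abstract}

\section{Introduction and Motivation}

The laws of thermal radiation owe their form to space-time symmetry. Lorentz and gauge invariance give the photon the dispersion relation $\omega=|\bk|$, and counting its solutions leads to the Planck and Stefan--Boltzmann laws. A breakdown of Lorentz symmetry should therefore leave a mark on the black-body spectrum.

The usual setting for this question is the Standard-Model Extension (SME) \cite{CK}. Its minimal photon sector adds two terms to the Maxwell Lagrangian. One is the CPT-odd term of Carroll, Field and Jackiw (CFJ) \cite{CFJ}, controlled by a vector $b_\mu$. The other is CPT-even and has nineteen coefficients, ten of which cause birefringence at first order \cite{KM}.

Fonseca, Gomes and Moura-Melo \cite{FGM} treated each term separately and computed leading corrections to Planck's law. Casana, Ferreira and Rodrigues \cite{CFR} evaluated the CFJ partition function to order $b^2$. Casana and collaborators then solved several special CPT-even configurations that are non-birefringent at first order \cite{Casana2,Casana3}. The most general result we know of is due to Escobar and Garcia \cite{EG}, who kept all nineteen CPT-even coefficients to second order, with $b_\mu=0$. In related work, black-body radiation has been studied in uniaxial media \cite{Biehs}. A constant axion gradient is known to produce a photon with quadratic dispersion \cite{Yamamoto}, and soft modes of this kind give anomalous low-temperature pressures in pion--photon systems \cite{BK}.

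Here we keep both terms together and drop the assumption that they are small. For every such background with positive energy we obtain:
\begin{enumerate}
\item the spectrum at all frequencies above the gap, as a convergent series, Eq.~(\ref{series});
\item the low-frequency and low-temperature laws, Eq.~(\ref{low}), which no order of the expansion in $b_\mu$ can reproduce;
\item two-sided bounds on the Stefan--Boltzmann factor, Eq.~(\ref{bounds}), which coincide precisely when the CPT-even term is non-birefringent.
\end{enumerate}
Two large families are also evaluated in closed form, Eqs.~(\ref{closed}) and (\ref{elliptic}).

Section 2 describes the model and its modes. Section 3 reduces the counting of photon states to a problem about a $3\times3$ matrix. Section 4 derives the spectra, first the dependence on the CPT-odd vector and then the CPT-even factor. Section 5 contains our conclusions and the questions left open.

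\section{The model and its normal modes}

With $\hbar=c=k_B=1$, and in the notation of Ref.~\cite{FGM}, the Lagrangian is
\begin{equation}
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12 b_\alpha A_\beta\tilde F^{\alpha\beta}-\tfrac14 d_{\mu\nu\alpha\beta}F^{\mu\nu}F^{\alpha\beta}.
\end{equation}
In the rest frame of the bath, its CPT-even part is
\[
\tfrac12\bE\cdot\ve\bE-\tfrac12\bB\cdot\nu\bB+\bE\cdot\gamma\bB ,
\]
where $\ve=1+\kappa_{DE}$ and $\nu=1+\kappa_{HB}$ are real symmetric matrices and $\gamma=\kappa_{DB}$ is real \cite{KM}. The energy is $\frac12\int(\bE\cdot\ve\bE+\bB\cdot\nu\bB)$ plus an indefinite term proportional to $b^0\int\mathbf A\cdot\bB$ \cite{CFJ}. Our only hypothesis is therefore the positivity condition
\begin{equation}
\ve>0,\qquad \nu>0,\qquad b^\mu=(0,\bb).\label{hyp}
\end{equation}
The matrix $\gamma$ and the vector $\bb$ are arbitrary.

Put $\bD=\ve\bE+\gamma\bB$, $\bH=\nu\bB-\gamma^T\bE$ and $\psi=(\bD,\bB)$. Then $(\bE,\bH)=\cH\psi$, where $\cH$ is positive definite, with
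\begin{equation}
\cH^{-1}=\begin{pmatrix}\ve+\gamma\nu^{-1}\gamma^T&\gamma\nu^{-1}\\ \nu^{-1}\gamma^T&\nu^{-1}\end{pmatrix},\qquad \det\cH=\frac{\det\nu}{\det\ve}.\label{H}
\end{equation}
Write $[\bk]$ for the matrix of $\mathbf x\mapsto\bk\times\mathbf x$. For fields proportional to $e^{i(\bk\cdot\mathbf x-\omega t)}$, the Amp\`ere and Faraday laws read
\begin{equation}
\omega\psi=M\cH\psi,\qquad M(\bk,\bb)=\begin{pmatrix}i[\bb]&-[\bk]\\ {}[\bk]&0\end{pmatrix}.
\end{equation}
The sign of $\bb$ depends on conventions and will drop out. The frequencies are the eigenvalues of the Hermitian matrix
\[
L(\bk,\bb)=\cH^{1/2}M(\bk,\bb)\cH^{1/2},
\]
which is linear in $(\bk,\bb)$.

For $\bk\ne0$, the kernel of $M$ is spanned by $(0,\bk)$ and $(\bk,-i\bb)$. The Gauss laws $\bk\cdot\bB=0$ and $\bk\cdot\bD=-i\bb\cdot\bB$ say that $\psi$ is orthogonal to this kernel, so they remove exactly the two zero modes. The rank of $M$ does not depend on $\bb$, so its signature is the same as at $\bb=0$. Hence $L$ has two positive eigenvalues $\omega_-(\bk)\le\omega_+(\bk)$ and two negative ones. Since $M(\bk,\bb)^*=-M(-\bk,\bb)$, the negative ones are $-\omega_\pm(-\bk)$.

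For $\omega>0$, the matrix $\omega-L$ is congruent to $\omega\cH^{-1}-M$. The lower right block of the latter is $\omega\nu^{-1}>0$, and its Schur complement is $W/\omega$, where
\begin{equation}
W=W_0-i\omega[\bb],\qquad W_0(\omega,\bk)=\omega^2\ve+\omega\big(\gamma[\bk]-[\bk]\gamma^T\big)+[\bk]\nu[\bk].\label{W}
\end{equation}
If $\operatorname{ind}$ denotes the number of negative eigenvalues, it follows that
\begin{equation}
\operatorname{ind}(\omega-L)=\operatorname{ind}W,\qquad \det W=\det\ve\,\det(\omega-L).\label{inertia}
\end{equation}
In particular $\det W_0=\omega^2P(\omega,\bk)$, where $P$ is the Fresnel quartic of the CPT-even background \cite{OFR}. The value $P(0,\bk)$ is $\det\ve$ times the product of the four nonzero eigenvalues of $L(\bk,0)$. Thus $P(0,\bk)>0$ for $\bk\neq0$.

Any symmetric $3\times3$ matrix $A$ satisfies $\det(A+[\mathbf x])=\det A+\mathbf x\cdot A\mathbf x$. Therefore $\det W=\omega^2(P-Q)$, with
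\begin{equation}
Q(\omega,\bk)=\omega^2\,\bb\cdot\ve\bb+2\omega\,\bb\cdot\gamma(\bk\times\bb)-(\bk\times\bb)\cdot\nu(\bk\times\bb),\label{Q}
\end{equation}
and the exact dispersion relation is $P=Q$. We shall need the two frequencies
\begin{equation}
\omega_0=\omega_+(0)=\sqrt{\frac{\bb\cdot\ve\bb}{\det\ve}},\qquad \omega_g=\min_{\bk}\omega_+(\bk).
\end{equation}
The eigenvalues of $L(0,\bb)$ are $\pm\omega_0$ and $0$. Switching on $\bb$ therefore moves each frequency by at most $\omega_0$, and both branches grow linearly at large $|\bk|$. Hence the gap $\omega_g$ is attained, and it is positive when $\bb\neq0$.

\section{Field quantization and the counting of states}

Under (\ref{hyp}), the field in a periodic box consists of two oscillators for each $\bk\neq0$, with frequencies $\omega_\pm(\bk)$. In equilibrium each has the Bose occupation number, as also follows from detailed balance \cite{FGM}. In the large-volume limit, by (\ref{inertia}), the number of modes per unit volume with frequency at most $\omega$ is
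\begin{equation}
N(\omega)=\sum_\pm\frac{\operatorname{Vol}\{\bk:\omega_\pm(\bk)\le\omega\}}{(2\pi)^3}=\int\frac{d^3k}{(2\pi)^3}\big[2-\operatorname{ind}W(\omega,\bk)\big].\label{N}
\end{equation}
The spectral and total energy densities are
\begin{equation}
u(\omega,T)=\frac{\omega N'(\omega)}{e^{\omega/T}-1},\qquad U(T)=\int_0^\infty\frac{\omega\,dN(\omega)}{e^{\omega/T}-1}.
\end{equation}
Throughout, $\omega$ is the true photon frequency. The spectra of Refs.~\cite{FGM,CFR,EG} use $|\bk|$ as the spectral variable, so they cannot be compared with ours point by point.

Two changes of variable in (\ref{N}) will be useful.

\emph{Shifts.} By (\ref{W}), $W(\omega,\bk+\omega\bw)$ is the matrix $W(\omega,\bk)$ of the background
\begin{equation}
\ve_{\bw}=W_0(1,\bw),\qquad \gamma_{\bw}=\gamma+[\bw]\nu,\qquad \nu,\ \bb\ \text{unchanged}.\label{shift}
\end{equation}
This background satisfies (\ref{hyp}) when $\bw$ lies in
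\[
\cK=\{\bw: W_0(1,\bw)>0\}.
\]
The set $\cK$ is the bounded open region inside the inner sheet of the Fresnel surface $P(1,\bk)=0$. A shift amounts to a resynchronization of clocks. It translates both sheets and leaves $N$ unchanged, while $\det\ve_{\bw}=P(1,\bw)$.

\emph{Linear maps.} For a real invertible $A$ we have $A^T[\bk]A=[\bk']$, with $\bk'=(\det A)A^{-1}\bk$. So $A^TWA$ is the matrix $W(\omega,\bk')$ of the background
\begin{equation}
\ve'=A^T\ve A,\quad \nu'=A^{-1}\nu A^{-T},\quad \gamma'=A^T\gamma A^{-T},\quad \bb'=(\det A)A^{-1}\bb .\label{linear}
\end{equation}
Since $d^3k'=(\det A)^2d^3k$, the original counting function is $(\det A)^{-2}$ times the new one.

Finally, let $\av{\cdot}$ be the average over unit vectors $\hk$, and let $n_{1,2}(\hk)=1/\omega_\mp(\hk)$ be the two refractive indices at $\bb=0$. We define the Stefan--Boltzmann factor by
\begin{equation}
S=\tfrac12\av{n_1^3+n_2^3}.\label{S}
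\end{equation}

\section{Black-body spectra to all orders in Lorentz violation}

\subsection{The CPT-odd term above the gap}

Let $\bb\ne0$, with an arbitrary CPT-even background. The individual branches are not analytic in $\bb$ where they meet, so we work with a symmetric function of the two. For complex $r$ and $z$, consider
\begin{equation}
f_z(r)=P(1,r\hk)-z^2Q(1,r\hk)=\det\ve\,\det\big[1-zL(0,\bb)-rL(\hk,0)\big].
\end{equation}
This is a quartic in $r$, whose leading coefficient $P(0,\hk)>0$ does not depend on $z$.

Take $|z|<1/\omega_0$. For imaginary $r$, the matrix in brackets has Hermitian part $1-(\operatorname{Re}z)L(0,\bb)>0$ and is therefore invertible. No root can then cross the imaginary axis, so exactly two roots $r_1,r_2$ lie in the right half-plane, as at $z=0$. The roots are bounded uniformly in $z$ and $\hk$. If $\Gamma$ is the positively oriented boundary of a large enough right half-disc, then
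\[
r_1^3+r_2^3=\frac1{2\pi i}\oint_\Gamma r^3\,\frac{f_z'(r)}{f_z(r)}\,dr .
\]
This function and its angular average are holomorphic in the whole disc $|z|<1/\omega_0$. To find the Taylor coefficients, take $z$ small, write $f_z=P\,(1-z^2Q/P)$, expand the logarithm of the second factor and integrate by parts. This gives
\begin{equation}
\av{r_1^3+r_2^3}=2S+3\sum_{j\ge1}\frac{R_j}{j}z^{2j},\qquad
R_j=\av{\frac1{2\pi i}\oint_\Gamma r^2\left(\frac{Q(1,r\hk)}{P(1,r\hk)}\right)^{j}dr}.\label{R}
\end{equation}
Each $R_j$ is a homogeneous polynomial of degree $2j$ in $\bb$, exact in the CPT-even coefficients.

Now set $z=1/\omega$ with $\omega>\omega_0$, and $\bk=\omega r\hk$ with $r>0$. The matrix $Z=1-zL(0,\bb)$ is positive, and $\omega-L(\bk,\bb)$ is congruent to $1-rZ^{-1/2}L(\hk,0)Z^{-1/2}$. So $r_1$ and $r_2$ are real, and $\operatorname{ind}W$ counts those of them that are smaller than $r$. Equation (\ref{N}) becomes
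\begin{equation}
N(\omega)=\frac{\omega^3}{6\pi^2}\av{r_1^3+r_2^3}=\frac{S\omega^3}{3\pi^2}+\sum_{j\ge1}\frac{R_j\,\omega^{3-2j}}{2\pi^2 j}.\label{Nseries}
\end{equation}

This identity extends down to the gap. Given $\omega_1>\omega_g$, choose $\bk_1$ with $\omega_+(\bk_1)<\omega_1$. Then $W(\omega_1,\bk_1)$ is positive, and so is its real part $W_0$. Hence $\bw=\bk_1/\omega_1$ lies in $\cK$. The shifted background has $W(\omega_1,0)>0$, so its own $\omega_0$ is below $\omega_1$, and its series represents $N$ for $\omega\ge\omega_1$. The two backgrounds have the same $N$, so the two series have the same coefficients. Differentiating, we obtain our first result: \emph{for every background satisfying (\ref{hyp}) and every $\omega>\omega_g$,}
\begin{equation}
\boxed{\;u(\omega,T)=\frac{1}{\pi^2}\,\frac{\omega^3}{e^{\omega/T}-1}\left[S+\sum_{j\ge1}\frac{3-2j}{2j}\,\frac{R_j}{\omega^{2j}}\right],\;}\label{series}
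\end{equation}
\emph{and the series converges.} No odd power of $|\bb|$ and no logarithm appears in the total spectrum, even when the CPT-even background has optic axes.

For the total energy, put $\delta N=N-S\omega^3/3\pi^2-R_1\omega/2\pi^2$. This function is bounded, and it is $O(1/\omega)$ at infinity. The $\omega$-derivative of $\omega/(e^{\omega/T}-1)$ is bounded in modulus by a constant times $e^{-\omega/2T}$. After an integration by parts, $\delta N$ thus contributes $O(\ln T)$ to $U$, and
\begin{equation}
U(T)=\frac{\pi^2}{15}\,S\,T^4+\frac{R_1}{12}\,T^2+O(\ln T),\qquad T\to\infty.\label{highT}
\end{equation}

\subsection{The CPT-odd term below the gap}

For $0<\omega<\omega_g$ only the lower branch contributes. By (\ref{inertia}),
\[
P-Q=\det\ve\prod_\pm\big(\omega-\omega_\pm(\bk)\big)\big(\omega+\omega_\pm(-\bk)\big),
\]
so $\omega_-(\bk)\le\omega$ is equivalent to $P-Q\le0$. Put
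\[
\omega=\tau^2,\qquad \bk=\tau s\,\bb+\tau^2\bp\quad(\bp\perp\bb),\qquad \bq=\bp\times\bb,\qquad \ba=\gamma^T\bb .
\]
Then $P-Q=\tau^4G_\tau$, where
\[
G_\tau(s,\bq)=P(\tau,s\bb+\tau\bp)+\bq\cdot\nu\bq-2\ba\cdot\bq-\bb\cdot\ve\bb .
\]
Since $d^3k=\tau^5\,ds\,d^2q/|\bb|$, we have
\begin{equation}
N=\frac{\tau^5\,V(\tau)}{(2\pi)^3|\bb|},\qquad V(\tau)=\operatorname{Vol}\{(s,\bq):G_\tau\le0\}.\label{NV}
\end{equation}

Let $\nu_\perp$ be the restriction of the quadratic form $\nu$ to the plane orthogonal to $\bb$, and let $\ba_\perp$ be the projection of $\ba$ on that plane. Define
\begin{equation}
\Lambda=\bb\cdot\ve\bb+\ba_\perp\cdot\nu_\perp^{-1}\ba_\perp,\qquad
\Delta=|\bb|^2\det\nu_\perp=(\det\nu)\,\bb\cdot\nu^{-1}\bb .
\end{equation}
To evaluate $P(0,\bb)$, split $W_0(\omega,\bb)$ along and across $\bb$, and let $J=[\bb]/|\bb|$ act on the transverse plane. The longitudinal entry is $\omega^2\,\bb\cdot\ve\bb/|\bb|^2$. The mixed entries are $-\omega J\ba_\perp+O(\omega^2)$, and the transverse block is $-|\bb|^2J\nu_\perp J^T+O(\omega)$. The determinant at order $\omega^2$ gives $P(0,\bb)=\Lambda\Delta$.

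Completing the square, with $\bq_0=\nu_\perp^{-1}\ba_\perp$, we find
\[
G_0=(\bq-\bq_0)\cdot\nu_\perp(\bq-\bq_0)-\Lambda(1-\Delta s^4).
\]
The sections of $\{G_0\le0\}$ at fixed $s$ are ellipses, and
\[
V(0)=\frac{\pi\Lambda}{\sqrt{\det\nu_\perp}}\int_{\Delta s^4\le1}(1-\Delta s^4)\,ds=\frac{8\pi}{5}\,\frac{|\bb|\,\Lambda}{\Delta^{3/4}} .
\]

It remains to control $\tau\ne0$. Because $P(0,\cdot)$ is a positive definite quartic, there are constants $c,C>0$ with $P(\tau,\mathbf x)\ge c|\mathbf x|^4-C$ for $|\tau|\le1$. Also $|s\bb+\tau\bp|\ge|s||\bb|$. The sets $\{G_\tau\le0\}$ therefore lie in one bounded region. The only critical value of $G_0$ is $-\Lambda\neq0$, so $V$ is smooth near $\tau=0$ by the implicit function theorem. It is even, since $G_{-\tau}(-s,\bq)=G_\tau(s,\bq)$. We may thus differentiate (\ref{NV}), using $V=V(0)+O(\tau^2)$ and $V'=O(\tau)$.

Frequencies bounded away from zero contribute to $U$ only exponentially small terms as $T\to0$. With $\int_0^\infty x^{5/2}(e^x-1)^{-1}dx=\frac{15}{8}\sqrt\pi\,\zeta(7/2)$, we reach our second result: \emph{for every background satisfying (\ref{hyp}) with $\bb\ne0$,}
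\begin{equation}
\boxed{\;\begin{aligned}
u(\omega,T)&=\frac{\Lambda}{2\pi^2\Delta^{3/4}}\,\frac{\omega^{5/2}}{e^{\omega/T}-1}\,[1+O(\omega)],&&\omega\to0,\\
U(T)&=\frac{15\,\zeta(7/2)}{16\,\pi^{3/2}}\,\frac{\Lambda}{\Delta^{3/4}}\;T^{7/2}\,[1+O(T)],&&T\to0 .
\end{aligned}\;}\label{low}
\end{equation}
The coefficient scales as $|\bb|^{1/2}$, so it is not analytic at $\bb=0$. In this limit the pressure $\int N(\omega)(e^{\omega/T}-1)^{-1}d\omega$ is asymptotic to $2U/5$ rather than $U/3$.

\subsection{Metric backgrounds}

The two regimes can be joined explicitly in an important case. Take first the CFJ model, $\ve=\nu=1$ and $\gamma=0$, with $\bb=m\hat{\mathbf z}$ and $m>0$. The relation $P=Q$ reads $(\omega^2-\bk^2)^2=m^2(\omega^2-k_\perp^2)$, and its solutions are
\[
\omega_\pm^2=k_\perp^2+\Big(\sqrt{k_z^2+m^2/4}\pm m/2\Big)^2 .
\]
At fixed $k_z$, the set $\omega_\pm\le\omega$ is a disc if $k_z^2<\omega(\omega\mp m)$, and has zero area otherwise. The area of this disc has $\omega$-derivative $2\pi\omega$. Each branch therefore contributes $\omega\sqrt{\omega(\omega\mp m)}/2\pi^2$ to $N'$ when the root is real, and nothing otherwise.

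More generally, suppose that for some $\bw\in\cK$ we have $\ve_{\bw}\nu=\chi\,1$ for a scalar $\chi$, and that $\gamma_{\bw}$ is a multiple of the identity. The CPT-even part is then Maxwell theory for a constant effective metric, and $\gamma_{\bw}$ drops out of (\ref{W}). Apply (\ref{shift}), followed by (\ref{linear}) with $A=\chi^{1/4}\ve_{\bw}^{-1/2}$. This turns $W$ into $\sqrt\chi$ times the matrix of a CFJ model. Hence, \emph{for all $\omega$ and $T$,}
\begin{equation}
\boxed{\;u(\omega,T)=\frac{S}{2\pi^2}\,\frac{\omega^{5/2}}{e^{\omega/T}-1}\Big[\sqrt{\omega+m}+\Theta(\omega-m)\sqrt{\omega-m}\,\Big],\;}\label{closed}
\end{equation}
where $\Theta$ is the step function and
\[
S=\sqrt{\frac{\det\ve_{\bw}}{\det\nu}},\qquad m^2=\frac{\bb\cdot\ve_{\bw}\bb}{\det\ve_{\bw}} .
\]

The CPT-odd term raises this spectrum for $\omega<m/3$ and lowers it for $\omega>m/3$. At high frequency the two polarizations differ at first order in $m$, which is the imbalance pointed out in Ref.~\cite{FGM}. The branch point at $\omega=m=\omega_g$ shows that the range of validity of (\ref{series}) cannot be enlarged in general.

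As a check, the residues (\ref{R}) for the CFJ model are $R_1=-m^2/4$ and $R_2=5m^4/32$. The bracket in (\ref{series}) is then $1-m^2/8\omega^2-5m^4/128\omega^4-\dots$, which is the expansion of (\ref{closed}). Also $\Lambda=\Delta=m^2$, so (\ref{low}) agrees with (\ref{closed}). The $T^2$ term in (\ref{highT}) is $-m^2T^2/48$.\footnote{The arXiv version of Ref.~\cite{CFR} has this magnitude with the opposite sign. Setting $\omega=i\omega_n$ in the dispersion relation gives the factor $1+m^2/p^2-m^2k_z^2/p^4$, with $p^2=\omega_n^2+\bk^2$. In Eq.~(46) of that paper the last two signs are reversed.}

\subsection{The CPT-even factor}

We now set $\bb=0$ and keep all the CPT-even coefficients. The frequencies are homogeneous in $\bk$, so $N=S\omega^3/3\pi^2$. As a function of the true frequency, the spectrum is exactly $S$ times Planck's, as found for special configurations in Refs.~\cite{Casana2,Casana3}. The task is to determine $S$, whose definition (\ref{S}) involves the roots of a quartic.

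We first derive a sum rule for the refractive indices. The tool is the linear Blaschke--Petkantschin formula \cite[Thm.~7.2.1]{SW}. For two vectors in $\mathbb R^3$ and any measurable $h\ge0$, it states that
\begin{equation}
\int_{\mathbb R^6}h(\psi)\,d^6\psi=\frac12\int_{S^2}d\Omega(\hk)\int_{\mathcal V_{\hk}}h(\psi)\,|\bD\times\bB|\,d^4\psi ,\label{BP}
\end{equation}
where $\mathcal V_{\hk}=\{(\bD,\bB):\bD\perp\hk,\ \bB\perp\hk\}$. We apply it to $h=\exp(-\frac12\psi\cdot\cH\psi)$. By (\ref{H}), the left side is $(2\pi)^3\sqrt{\det\ve/\det\nu}$.

The space $\mathcal V_{\hk}$ is the range of the real symmetric matrix $M=M(\hk,0)$. On this space $M^2=1$, $\det M=1$ and $\psi\cdot M\psi=2\hk\cdot(\bD\times\bB)$. Put $n_{3,4}(\hk)=n_{1,2}(-\hk)$. The nonzero eigenvalues of $M\cH$ are
\[
(\lambda_1,\dots,\lambda_4)=(1/n_1,\ 1/n_2,\ -1/n_3,\ -1/n_4).
\]
Their eigenvectors $\psi_j$ span $\mathcal V_{\hk}$ and can be chosen real, with $\psi_i\cdot\cH\psi_j=\delta_{ij}$. Then
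\[
\psi_i\cdot M\psi_j=\lambda_j^{-1}\,\psi_i\cdot M^2\cH\psi_j=\delta_{ij}/\lambda_j .
\]
Write $\psi=\sum_j x_j\psi_j$. Taking the determinant of the last relation shows that $d^4\psi=\sqrt{n_1n_2n_3n_4}\;d^4x$.

Next set $x_1+ix_2=\sqrt{2\xi}\,e^{i\theta}$ and $x_3+ix_4=\sqrt{2\eta}\,e^{i\varphi}$, so that $d^4x=d\xi\,d\eta\,d\theta\,d\varphi$ and $h=e^{-\xi-\eta}$. Since $\bD\times\bB$ is parallel to $\hk$, we have $|\bD\times\bB|=|X\xi-Y\eta|$, with
\[
X=n_1\cos^2\theta+n_2\sin^2\theta,\qquad Y=n_3\cos^2\varphi+n_4\sin^2\varphi .
\]
The integral of $e^{-\xi-\eta}|X\xi-Y\eta|$ over $\xi,\eta>0$ equals $(X^2+Y^2)/(X+Y)$. With a bar denoting the average over $\theta$ and $\varphi$, Eq.~(\ref{BP}) becomes the exact sum rule
\begin{equation}
\av{\Phi}=\sqrt{\frac{\det\ve}{\det\nu}},\qquad \Phi=\sqrt{n_1n_2n_3n_4}\;\overline{\left(\frac{X^2+Y^2}{X+Y}\right)} .\label{sumrule}
\end{equation}

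A shift changes $\det\ve$ but not $S$, so we choose the most favourable one. The function $P(1,\bw)$ is positive in $\cK$ and vanishes on its boundary. It therefore has an interior maximum, and we define
\begin{equation}
S_*=\sqrt{\frac{\max_{\bw\in\cK}P(1,\bw)}{\det\nu}} .\label{Sstar}
\end{equation}
Shift to a maximizing point, and call the resulting background centred. For this background, (\ref{sumrule}) reads $\av\Phi=S_*$. Write its phase velocities as
\[
\omega_\pm(\hk)=v(\hk)\,[1\pm\sigma(\hk)],\qquad \hat\sigma=\max_{\hk}\sigma<1,\qquad \sigma'(\hk)=\sigma(-\hk).
\]
To first order in the coefficients, $\sigma$ is the birefringence parameter of Refs.~\cite{KM,FGM}. The gradient of $P(1,\bk)=\det\ve\,\det[1-L(\bk,0)]$ now vanishes at the origin. Hence $\operatorname{tr}L(\bk,0)=0$, that is,
\begin{equation}
v(-\hk)=v(\hk).\label{centred}
\end{equation}

To compare $\Phi$ with the integrand of $S$, we use
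\begin{equation}
\frac{X+Y}{2}\le\frac{X^2+Y^2}{X+Y}\le\frac12\left(\frac{X^2}{Y}+\frac{Y^2}{X}\right).\label{XY}
\end{equation}
The right inequality follows from $(X^3+Y^3)(X+Y)\ge(X^2+Y^2)^2\ge2XY(X^2+Y^2)$. Since $\overline{1/X}=(n_1n_2)^{-1/2}$ and $\overline{1/Y}=(n_3n_4)^{-1/2}$, it gives
\[
\Phi\le\tfrac12\Big(\sqrt{n_1n_2}\;\overline{X^2}+\sqrt{n_3n_4}\;\overline{Y^2}\Big).
\]
The two terms have the same average over $\hk$. Write $n_{1,2}=\bar n(1\pm\sigma)$, where $\bar n=1/[v(1-\sigma^2)]\ge1/v$. Then
\[
\sqrt{n_1n_2}\;\overline{X^2}\le\bar n^3\big(1+\tfrac12\sigma^2\big),\qquad \tfrac12(n_1^3+n_2^3)=\bar n^3(1+3\sigma^2).
\]
Subtracting and averaging, we get $S-S_*\ge\frac52\av{\sigma^2/v^3}$.

In the other direction, the left inequality in (\ref{XY}), the arithmetic--geometric mean inequality and (\ref{centred}) give
\[
\Phi\ge(n_1n_2n_3n_4)^{3/4}=v^{-3}\big[(1-\sigma^2)(1-\sigma'^2)\big]^{-3/4}\ge v^{-3}.
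\]
So $\av{v^{-3}}\le S_*$, while $S=\av{v^{-3}(1+3\sigma^2)(1-\sigma^2)^{-3}}$. This proves our third result: \emph{for all $\ve>0$, $\nu>0$ and $\gamma$,}
\begin{equation}
\boxed{\;S_*+\frac52\av{\frac{\sigma^2}{v^3}}\;\le\;S\;\le\;S_*\,\frac{1+3\hat\sigma^2}{(1-\hat\sigma^2)^3}.\;}\label{bounds}
\end{equation}
\emph{In particular $S\ge S_*\ge\sqrt{\det\ve/\det\nu}$, and $S=S_*$ if and only if the background is non-birefringent.} Indeed, $\sigma\equiv0$ means that the two Fresnel sheets coincide, and a shift does not affect this property.

The sum rule also gives the leading birefringent term. By (\ref{centred}), both $v^3\Phi$ and $v^3\sum_jn_j^3$ depend only on $\sigma$ and $\sigma'$, and they are smooth and even in each. Use $(X^2+Y^2)/(X+Y)=\frac12(X+Y)+\frac12(X-Y)^2/(X+Y)$. Up to fourth-order terms,
\[
v^3\Phi=1+\tfrac98(\sigma^2+\sigma'^2),\qquad \tfrac14v^3\sum_jn_j^3=1+3(\sigma^2+\sigma'^2).
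\]
Averaging the difference gives
\begin{equation}
S=S_*+\frac{15}{4}\av{\frac{\sigma^2}{v^3}}+O(\hat\sigma^4)\,S_* .\label{expansion}
\end{equation}
For $\hat\sigma\le1/2$, the constant in the remainder does not depend on the background. Thus (\ref{expansion}) requires only weak birefringence, however large the other coefficients are.

For example, take $\ve=\nu=1+\tilde\kappa_{e+}$ with $\tilde\kappa_{e+}$ traceless, and $\gamma=0$. Then $S_*=1$, because $W_0(1,\bw)\le\ve$ whenever $\gamma=0$. At lowest order, $\pm\sigma$ are the eigenvalues of the transverse traceless part of $\tilde\kappa_{e+}$, so $\av{\sigma^2}=\frac15\operatorname{tr}\tilde\kappa_{e+}^2$. We recover the term $\frac34\operatorname{tr}\tilde\kappa_{e+}^2$ in Eq.~(53) of Ref.~\cite{EG}.\footnote{For $\ve=\nu=1$ and a symmetric traceless $\gamma=\tilde\kappa_{o-}$, the same computation gives $+\frac34\operatorname{tr}\tilde\kappa_{o-}^2$. The arXiv version of Ref.~\cite{EG} has a minus sign. By (\ref{bounds}), this is possible only if its $\tilde\kappa_{o-}$ is read as the imaginary, Wick-rotated matrix.}

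\subsection{Parity-even backgrounds}

When $\gamma=0$, which leaves eleven SME coefficients free, $S$ can be evaluated exactly. The problem reduces to the cubature of Fresnel's surface in sphero-conal coordinates. That method dates from the nineteenth century, and we claim only its application here.

Let $e_1>e_2>e_3$ be the eigenvalues of $\ve\nu$. By (\ref{linear}) with $A=\nu^{1/2}$, the product $S\det\nu$ is the Stefan--Boltzmann factor of a nonmagnetic crystal with permittivities $e_i$. Put $\alpha_i=1/e_i$ and $C(x)=\prod_i(x-\alpha_i)$. The squared phase velocities $x\in[\alpha_1,\alpha_2]$ and $y\in[\alpha_2,\alpha_3]$ are the two roots of Fresnel's equation $\sum_i\hat k_i^2/(\alpha_i-x)=0$. They are the sphero-conal coordinates of $\hk$, and in each octant
\[
d\Omega=\frac{(y-x)\,dx\,dy}{4\sqrt{|C(x)C(y)|}} .
\]
Let $I_p$ and $J_p$ be the integrals of $x^p/\sqrt{|C(x)|}$ over $[\alpha_1,\alpha_2]$ and $[\alpha_2,\alpha_3]$. Averaging $\frac12(x^{-3/2}+y^{-3/2})$ gives
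\[
4\pi S\det\nu=I_{-3/2}J_1-I_{-1/2}J_0+I_0J_{-1/2}-I_1J_{-3/2}.
\]

Set $\delta=e_1-e_3$, $\mu_2=(e_1-e_2)/\delta$ and $\mu_1=e_3\mu_2/e_2$. Let $K_j,E_j$ be the complete elliptic integrals with parameter (squared modulus) $\mu_j$, and $K_j',E_j'$ those with parameter $1-\mu_j$. We use the standard $\sin^2$ substitution on each interval, preceded by $x\to1/x$ when $p$ is a half-integer. With $c_1=2\sqrt{e_1e_3/\delta}$ and $c_2=c_1\sqrt{e_2}$, the integrals are
\begin{align*}
I_0&=c_1K_1,& I_1&=c_1\frac{e_1K_1-\delta E_1}{e_1e_3},& I_{-1/2}&=c_2K_2,& I_{-3/2}&=c_2(e_3K_2+\delta E_2),\\
J_0&=c_1K_1',& J_1&=c_1\frac{e_3K_1'+\delta E_1'}{e_1e_3},& J_{-1/2}&=c_2K_2',& J_{-3/2}&=c_2(e_1K_2'-\delta E_2').
\end{align*}
Collecting terms,
\begin{multline}
S=\frac{\sqrt{e_2}}{\pi\det\nu}\Big[e_1\big(K_1E_2'+E_1K_2'-K_1K_2'\big)+e_3\big(K_2E_1'+E_2K_1'-K_2K_1'\big)\\
+(e_1-e_3)\big(E_2E_1'-E_1E_2'\big)\Big].\label{elliptic}
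\end{multline}
When $e_2$ tends to $e_1$ or to $e_3$, this becomes $\sqrt{e_2}\,(e_1+e_3)/(2\det\nu)$. That limit contains both configurations solved in Ref.~\cite{Casana2}, and reproduces its Eqs.~(35) and (52).

\section{Conclusions and Prospects}

We have studied the black-body spectrum of the minimal SME photon sector under the sole condition (\ref{hyp}). The CPT-even term alone rescales Planck's law. The scale factor is the algebraic quantity $S_*$ when there is no birefringence, and is strictly larger otherwise. For $\hat\sigma$ at the astrophysical level of $10^{-32}$ \cite{KM}, the bounds (\ref{bounds}) fix it to a relative accuracy of order $10^{-63}$.

The CPT-odd term changes the shape of the spectrum. Its expansion converges all the way down to the gap, while at low temperature the $T^4$ law gives way to a $T^{7/2}$ law. For $|\bb|\lesssim10^{-42}$~GeV, the value quoted in Ref.~\cite{FGM}, the crossover temperature is at most about $10^{-29}$~K, so this regime is out of reach in vacuum. It may be more relevant to media described by axion electrodynamics, to the extent that their dispersion and absorption can be neglected.

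Some questions remain open. We have no closed form for $S$ in a general birefringent background with $\gamma\neq0$. We have shown that the CPT-odd term lowers the spectrum above the gap only for metric backgrounds. Finally, backgrounds with $b^0\neq0$ in the frame of the bath have indefinite energy and lie outside our analysis.

\end{document}
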